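# Cawley's theorem in one chart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cawley proved that the Teichmüller space of an Anosov diffeomorphism of $\mathbb T^2$ is parametrized by pairs of reduced Hölder cohomology classes. We give a short proof of both realization and rigidity. The smooth structure with prescribed Jacobians is defined by one explicit chart on the universal cover. Both halves of the theorem follow from the fact that a certain cone of measures is a single ray, which we prove by a covering argument. No symbolic dynamics or thermodynamic formalism is used.

## 1. Introduction

### The theorem

Write $C^{1+H}$ for "$C^{1+\beta}$ for some $\beta>0$". Let $f$ be a $C^{1+H}$ Anosov diffeomorphism of $\mathbb T^2$. A *marked diffeomorphism* over $f$ is a triple $(h,N,g)$, where $g$ is a $C^{1+H}$ Anosov diffeomorphism of a surface $N$ and $h:\mathbb T^2\to N$ is a homeomorphism with $gh=hf$. Two triples are equivalent if $h_2h_1^{-1}$ is a $C^1$ diffeomorphism. The set of classes is the Teichmüller space $T^{1+H}(f)$.

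As in [Ca], a surface may be given by a $C^{1+H}$ atlas. This is only a convenience. Such a torus is $C^1$ diffeomorphic to the standard one, and mollifying in charts makes the diffeomorphism $C^{1+H}$.

Two functions are *cohomologous* over $f$ if they differ by $w\circ f-w$ with $w$ continuous. Let $G(f)$ be the space of Hölder functions, of all exponents, modulo cohomology and constants. Using any Hölder Riemannian metric on $N$, put
$$J^u_g=-\log\|Dg|_{E^u}\|,\qquad J^s_g=-\log\|Dg^{-1}|_{E^s}\|.$$

**Theorem** (Cawley [Ca, Theorem 1]). *The map*
$$T^{1+H}(f)\to G(f)\times G(f^{-1}),\qquad (h,N,g)\mapsto\big([J^u_g\circ h],\,[J^s_g\circ h]\big)$$
*is a bijection.*

We take three standard facts from hyperbolic dynamics.

* **(F1)** An Anosov diffeomorphism of $\mathbb T^2$ is topologically conjugate to a hyperbolic automorphism $L\in GL(2,\mathbb Z)$ [Fr, Man].
* **(F2)** The bundles $E^u,E^s$ of a $C^{1+H}$ Anosov diffeomorphism are Hölder. So is any topological conjugacy between two such diffeomorphisms [Br; KH, §19.1].
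* **(F3)** For small $\varepsilon$, the local unstable sets $W^u_\varepsilon(x)=\{y: d(g^{-n}x,g^{-n}y)\le\varepsilon \text{ for all } n\ge0\}$ lie in embedded $C^1$ arcs tangent to $E^u$, which vary continuously with $x$ in the $C^1$ topology. The same holds for stable sets [KH, §6.4].

By (F2) and the chain rule, the map in the theorem is well defined. By (F1) and (F2), composing markings and functions with a conjugacy reduces the theorem to the case $f=L$, as in [Ca].

Choose linear coordinates in which $\mathbb T^2=\mathbb R^2/\Gamma$ for a lattice $\Gamma$ and
$$L(u,s)=(\lambda u,\mu s),\qquad \rho:=|\lambda|=|\mu|^{-1}>1.$$
The eigenvalues may have either sign. We regard functions on $\mathbb T^2$ as $\Gamma$-periodic functions on $\mathbb R^2$. We prove the following explicit form of the theorem.

**Theorem A.** *Let $\varphi,\psi$ be Hölder functions on $\mathbb T^2$, and put $\varphi_n=\sum_{k=0}^{n-1}\varphi\circ L^k$ and $\psi_n=\sum_{k=0}^{n-1}\psi\circ L^{-k}$.*

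**(a) Realization.** *The limits*
$$U(u)=\lim_{n\to\infty}\frac{\int_0^u e^{\varphi_n(t,0)}\,dt}{\int_0^1 e^{\varphi_n(t,0)}\,dt},\qquad V(s)=\lim_{n\to\infty}\frac{\int_0^s e^{\psi_n(0,t)}\,dt}{\int_0^1 e^{\psi_n(0,t)}\,dt}$$
*exist and are homeomorphisms of $\mathbb R$. In the chart $\Theta(u,s)=(U(u),V(s))$, the lattice $\Gamma$ acts by $C^{1+H}$ diffeomorphisms, so $\Theta$ makes $\mathbb R^2/\Gamma$ a $C^{1+H}$ surface $X$. The map $L$ is a $C^{1+H}$ Anosov diffeomorphism of $X$. There are constants $P,Q$ and a Hölder metric on $X$ for which*
$$J^u_L=\varphi-P,\qquad J^s_L=\psi-Q.$$

**(b) Rigidity.** *Let $(h,N,g)$ be a marked diffeomorphism over $L$. Suppose that $J^u_g\circ h$ and $J^s_g\circ h$ are cohomologous to $\varphi-P'$ and $\psi-Q'$ for some constants $P',Q'$. Then $P'=P$, $Q'=Q$, and $h:X\to N$ is a $C^{1+H}$ diffeomorphism.*

Part (a) says that $(\mathrm{id},X,L)$ maps to $([\varphi],[\psi])$. Part (b) says that every triple with this image is equivalent to $(\mathrm{id},X,L)$. Together they prove Cawley's theorem. Taking $h=\mathrm{id}$ in (b) also gives the uniqueness of the constants and of the $C^{1+H}$ structure asserted in her Theorem 1′.

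### Previous proofs

Cawley's idea, which we keep, is to obtain coordinates by integrating measures along the leaves. She constructs these measures from a Markov partition and the Ruelle–Perron–Frobenius theorem. She then matches them across the boundaries of the partition, using the variational principle, and gets Hölder regularity from a quasisymmetry estimate. For injectivity she refers to an adaptation of the theorem of de la Llave, Marco and Moriyón [Ll, MM].

The simplest later treatments that I know are the following two.

* Farrell and Gogolev [FG, Appendix A] sketch a geometric version of the construction. They quote the existence, uniqueness and holonomy properties of the leaf measures from the theory of equilibrium states. They also use the $C^{1+H}$ regularity of the foliations, and they quote rigidity.
* Kucherenko and Quas [KQ] prove realization in the area-preserving case, with charts defined by the equilibrium state. They use a Markov coding, the Gibbs property, Ruelle's theorem on local product structure, and Walters's $g$-measures.

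Pinto and Rand [PR] classify hyperbolic sets on surfaces more generally. Asaoka [As] and Gu and Shi [GS] treat flows.

### What is new

The contribution is the proof. It treats an arbitrary pair $(\varphi,\psi)$, proves both directions, and gives the chart directly in terms of $\varphi$ and $\psi$.

Part (a) uses only geometric series and basic measure theory. Part (b) uses in addition (F2) and (F3). A single covering argument (Lemma 1) replaces Markov partitions and equilibrium states. The uniqueness statement that it yields (Proposition 2) replaces both the eigenmeasure theorem and the smooth rigidity theorem. We need no fixed point theorem, ergodic theorem, Livšic theorem, Journé lemma, or prior regularity of holonomies.

Several ingredients have precedents. Building leaf measures from iterated leaf volume goes back to Margulis [Mar]; see [PP] for the weights $e^{\varphi_n}$. Uniqueness statements like Proposition 2 are known in much greater generality [BM, Sch, CRH]. Subtracting the largest possible multiple of one positive solution from another is a classical device from Perron–Frobenius and potential theory. The principle used in §5, that a continuous family of leaf measures obeying a scaling rule also obeys a holonomy rule, appears in [Cl, Theorem 3.7]. None of these results is assumed below.

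## 2. Birkhoff sums and lengths

Let $\varphi$ be $\alpha$-Hölder. Put
$$\Phi_n(u,s)=\varphi_n(u,s)-\varphi_n(u,0)=\sum_{k=0}^{n-1}\big[\varphi(\lambda^ku,\mu^ks)-\varphi(\lambda^ku,0)\big].$$
The $k$-th term is $O(\rho^{-k\alpha}|s|^\alpha)$, so $\Phi_n$ converges locally uniformly to a function $\Phi$. Summing geometric series gives a constant $A>0$ such that, for all $n$,
$$|\Phi_n(u,s)|,\ |\Phi(u,s)|\le A|s|^\alpha,\qquad |\varphi_n(u,s)-\varphi_n(u',s)|\le A(\rho^n|u-u'|)^\alpha. \tag{1}$$
Shifting the index gives
$$\Phi(L(u,s))=\Phi(u,s)-\varphi(u,s)+\varphi(u,0). \tag{2}$$

The function $\Phi$ is locally Hölder, by a standard estimate (compare [KQ, Lemma 3]). For $x,y$ in a bounded set, the values of the $k$-th term at $x$ and $y$ differ by $O(\min\{\rho^{-k\alpha},\rho^{k\alpha}|x-y|^\alpha\})$. These bounds sum to $O(|x-y|^{\alpha/2})$.

A *segment* is a bounded nondegenerate interval $I$ in a horizontal line, with or without its endpoints. Its Euclidean length is $|I|$.

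A *length* is a $\Gamma$-invariant family $m=(m_s)_{s\in\mathbb R}$ of nonnegative Radon measures, one on each horizontal line $\mathbb R\times\{s\}$. We write $m(I)$ for the measure of a segment and put $\|m\|=m_0([0,1])$. To compare measures on different lines, we identify each line with $\mathbb R$ through the coordinate $u$.

Define
$$Tm=e^{\varphi}\,L^*m,\qquad\text{where }(L^*m)(I)=m(LI).$$
Since $L\Gamma=\Gamma$, the operator $T$ is a bijection of the set of lengths. We have $T^nm=e^{\varphi_n}(L^n)^*m$, so (1) gives
$$(T^nm)(I)=e^{\varphi_n(x)\pm A(\rho^n|I|)^\alpha}\,m(L^nI)\qquad(x\in\bar I). \tag{3}$$
Here $\pm a$ in an exponent stands for a number in $[-a,a]$.

Our main object is the cone
$$\mathcal C=\{\text{lengths } m:\ m_s=e^{\Phi(\cdot,s)}m_0\text{ for all }s\}.$$
A length $m$ lies in $\mathcal C$ exactly when $(L^*m)_s=e^{\Phi(L(\cdot,s))}(L^*m)_0$ for all $s$. By (2), this holds exactly when $Tm\in\mathcal C$. Hence
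$$T\mathcal C=\mathcal C.$$

## 3. The cone is a ray

We write $a\asymp b$ if $K^{-1}b\le a\le Kb$ for a constant $K$ depending only on $\Gamma$, $L$ and $\varphi$.

**Lemma 1.** *Let $m$ be a length with $e^{-A|s|^\alpha}m_0\le m_s\le e^{A|s|^\alpha}m_0$ for all $s$. Then $m(I)\asymp\|m\|$ for every segment with $1\le|I|\le\rho$.*

*Proof.* It suffices to show that $m(I)\le Km(J)$ for any two such segments. After translating each by an element of $\Gamma$, we may assume that both lie in a fixed square $[-R,R]^2$.

The projection of $\Gamma$ to the $u$-axis is a nonzero subgroup invariant under multiplication by $\lambda^{-1}$, so it is dense. Fix a finite set $F\subset\Gamma$ whose projection meets every open unit interval in $[-2R,2R]$. Then the projections of the segments $J+\gamma$, $\gamma\in F$, cover $[-R,R]$, and so cover the projection of $I$.

All these segments lie in a fixed strip $|s|\le R'$. Comparing each with its projection gives
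$$m(I)\le e^{2A(R')^\alpha}\sum_{\gamma\in F}m(J+\gamma)=e^{2A(R')^\alpha}\,\#F\cdot m(J).\qquad\square$$

In particular, every nonzero $m\in\mathcal C$ has $\|m\|>0$. If $m\in\mathcal C$, then $T^{-n}m\in\mathcal C$ for every $n\ge0$. Applying (3) and Lemma 1 to $T^{-n}m$, we get
$$m(I)\asymp e^{\varphi_n(x)}\,\|T^{-n}m\|\qquad(1\le\rho^n|I|\le\rho,\ \ x\in\bar I). \tag{4}$$

**Proposition 2.** *The cone $\mathcal C$ has a nonzero element, and any two nonzero elements are proportional.*

*Proof. Existence.* Consider the lengths $m^{(n)}$ given by
$$dm^{(n)}_s(u)=\frac{e^{\varphi_n(u,s)}\,du}{\int_0^1e^{\varphi_n(t,0)}\,dt}.$$
They satisfy $\|m^{(n)}\|=1$ and $m_s^{(n)}=e^{\Phi_n(\cdot,s)}m_0^{(n)}$. By (1) and Lemma 1, the measures $m_0^{(n)}$ are uniformly bounded on each compact set.

A subsequence therefore converges vaguely, that is, against compactly supported continuous functions, to a Radon measure $m_0$. Since $[0,1]$ is compact, $m_0([0,1])\ge1$. Along the same subsequence, $m_s^{(n)}\to m_s:=e^{\Phi(\cdot,s)}m_0$ for every $s$. Invariance under $\Gamma$ passes to the limit, so $(m_s)$ is a nonzero element of $\mathcal C$.

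*Uniqueness.* Let $m,m'\in\mathcal C$ be nonzero. We first show that
$$m\ge\varepsilon m'\quad\text{for some }\varepsilon>0. \tag{5}$$
Given $j\ge0$, choose $n\ge0$ with $1\le\rho^n2^{-j}\le\rho$. By (4), every half-open dyadic interval $I$ with $|I|=2^{-j}$ satisfies
$$m_0(I)\asymp r_j\,m'_0(I),\qquad\text{where } r_j=\|T^{-n}m\|/\|T^{-n}m'\|.$$
Summing over those $I$ that tile $[0,1)$ gives $r_j\asymp m_0([0,1))/m_0'([0,1))$, and the right side is a positive number independent of $j$.

So there is $\varepsilon>0$ with $m_0(I)\ge\varepsilon m'_0(I)$ for all dyadic intervals with $|I|\le1$. Every open set is a countable disjoint union of such intervals, and Radon measures are outer regular. Hence $m_0\ge\varepsilon m_0'$, which gives (5).

Now let $c$ be the largest number with $m\ge cm'$. Then $m-cm'\in\mathcal C$. If it were nonzero, (5) would give $m-cm'\ge\varepsilon m'$ for some $\varepsilon>0$, contradicting the choice of $c$. So $m=cm'$. $\square$

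From now on, $m$ is the element of $\mathcal C$ with $\|m\|=1$. Since $Tm$ is also a nonzero element of $\mathcal C$, we have $Tm=e^Pm$ for some real $P$. That is,
$$L^*m=e^{P-\varphi}m. \tag{6}$$
Estimate (4) becomes
$$m(I)\asymp e^{\varphi_n(x)-nP}\qquad(1\le\rho^n|I|\le\rho,\ \ x\in\bar I). \tag{7}$$

**Lemma 3.** *The limit defining $U$ exists and equals $\int_0^u dm_0$. The function $U$ is a homeomorphism of $\mathbb R$ with locally Hölder inverse. Moreover, $e^{\varphi_n-nP}\to0$ uniformly.*

*Proof.* For $x=(u,s)$, let $I_n$ be the open segment $(u,u+\rho^{-n})\times\{s\}$. These segments decrease to the empty set. Applying (7) to both $I_n$ and $\bar I_n$, we get
$$m(\{x\})\le m(\bar I_n)\asymp m(I_n)\to0.$$
So $m$ has no atoms.

By Proposition 2 and its proof, every vague limit point of $m_0^{(n)}$ is a multiple of $m_0$. Having no atoms, it gives $[0,1]$ mass exactly $1$, so it equals $m_0$. Thus the whole sequence converges to $m_0$, and $U(u)=\int_0^udm_0$ is a continuous function.

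Choose $\kappa\ge1$ with $\varphi-P\ge-\kappa\log\rho$. For $|I|\le1$ and $n$ as in (7), we have $e^{\varphi_n-nP}\ge\rho^{-n\kappa}\ge(|I|/\rho)^\kappa$. So there is $c>0$ with
$$U(u')-U(u)\ge c\,(u'-u)^\kappa\qquad(0<u'-u\le1).$$
Hence $U$ is a homeomorphism onto $\mathbb R$, and $U^{-1}$ is locally $1/\kappa$-Hölder.

Finally, for $x=(u,s)$ in a fixed compact fundamental domain of $\Gamma$,
$$e^{\varphi_n(x)-nP}\asymp m(I_n)\asymp U(u+\rho^{-n})-U(u).$$
This tends to $0$ uniformly, because $U$ is uniformly continuous on compact sets. $\square$

## 4. Realization: proof of Theorem A(a)

Apply §§2–3 also to $(L^{-1},\psi)$, with the two axes exchanged. This gives a family $\tilde m$ of measures on vertical lines, and the counterparts $\Psi,Q,V$ of $\Phi,P,U$. Thus $\Theta=(U,V)$ is a homeomorphism of $\mathbb R^2$ with locally Hölder inverse, and
$$m=e^\Phi\,dU\ \text{ on horizontal lines},\qquad \tilde m=e^\Psi\,dV\ \text{ on vertical lines}.$$

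Let $(a,b)\in\Gamma$. The invariance of $m$ under $\Gamma$ and equation (6) give, respectively,
$$U(u+a)-U(a)=\int_0^ue^{\Phi(t,-b)}\,dU(t),\qquad U(\lambda u)=\operatorname{sgn}(\lambda)\int_0^ue^{P-\varphi(t,0)}\,dU(t).$$
So, in the coordinate $y=U(u)$, the maps $u\mapsto u+a$ and $u\mapsto\lambda u$ have the derivatives
$$e^{\Phi(U^{-1}(y),-b)}\qquad\text{and}\qquad\operatorname{sgn}(\lambda)\,e^{P-\varphi(U^{-1}(y),0)}.$$
These are nowhere zero and locally Hölder, with an exponent independent of $(a,b)$. The same holds in the coordinate $V$. Hence $\Gamma$ and $L$ act in the chart $\Theta$ by diffeomorphisms with diagonal, locally Hölder derivatives. The quotient is a $C^{1+H}$ surface $X$, and $L$ is a $C^{1+H}$ diffeomorphism of $X$.

Consider the locally Hölder metric
$$e^{2\Phi}dU^2+e^{2\Psi}dV^2.$$
It makes horizontal and vertical lines orthogonal and gives them the arclengths $m$ and $\tilde m$. It is therefore $\Gamma$-invariant and descends to $X$.

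By (6), $DL$ multiplies the norms of horizontal vectors by $e^{P-\varphi}$. So $DL^n$ multiplies them by $e^{nP-\varphi_n}$, which is everywhere at least $2$ for some $n$ by Lemma 3. Likewise, $DL^{-1}$ multiplies the norms of vertical vectors by $e^{Q-\psi}$, and some iterate at least doubles them. Hence $L$ is Anosov on $X$, with $J^u_L=\varphi-P$ and $J^s_L=\psi-Q$. $\square$

## 5. Rigidity: proof of Theorem A(b)

Write
$$J^u_g\circ h=\varphi-P'+w\circ L-w$$
with $w$ continuous. The function $w$ is in fact Hölder. Indeed, $\eta=w\circ L-w$ is Hölder by (F2), and for $x,y$ on a common vertical line,
$$w(x)-w(y)=\sum_{k\ge0}\big[\eta(L^ky)-\eta(L^kx)\big].$$
This gives a Hölder bound along vertical lines. The same argument with $L^{-1}$ gives one along horizontal lines.

**Step 1: unstable arclength.** Regard $h$ as a $\Gamma$-periodic map on $\mathbb R^2$. Being a uniformly continuous conjugacy, it maps every sufficiently short segment starting at $x$ injectively into $W^u_\varepsilon(h(x))$. By (F3), the image is the $C^1$ unstable arc between the images of the endpoints. Its arclength and its oriented initial unit tangent therefore depend continuously on the segment.

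Let $\ell(I)$ be the arclength of $h(I)$. Then $\ell$ is a length without atoms, and $L^*\ell=e^{-J^u_g\circ h}\ell$. So the length $m'=e^w\ell$ satisfies
$$Tm'=e^{P'}m'.$$
Also, $m'(I)$ is a positive continuous function of the endpoints of $I$.

**Step 2: $m'$ lies in $\mathcal C$.** Fix $s\in\mathbb R$, a bounded nondegenerate interval $B\subset\mathbb R$, and $\delta>0$. For large $n$, cut $B$ into intervals $I$ with $\delta/2\le\rho^n|I|\le\delta$. Apply (3) to $I\times\{s\}$ and to $I\times\{0\}$, and divide. Since $T^nm'=e^{nP'}m'$, we get, for every $u\in I$,
$$\frac{m'_s(I)}{m'_0(I)}=e^{\Phi_n(u,s)\pm2A\delta^\alpha}\ \frac{m'\big(L^n(I\times\{s\})\big)}{m'\big(L^n(I\times\{0\})\big)}.$$

The two segments on the right differ by the translation $(0,\mu^ns)$, which tends to $0$. Their Euclidean length lies in $[\delta/2,\delta]$. Modulo $\Gamma$, such segments are parametrized by the compact space $\mathbb T^2\times[\delta/2,\delta]$, on which $\log m'$ is uniformly continuous. So the last fraction tends to $1$, uniformly in $I$.

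Since $\Phi_n(\cdot,s)\to\Phi(\cdot,s)$ uniformly on $B$, it follows that for large $n$ and every piece $I$,
$$m'_s(I)=e^{\pm3A\delta^\alpha}\int_Ie^{\Phi(u,s)}\,dm'_0(u).$$
Summing over $I$ and letting $\delta\to0$ gives $m'_s(B)=\int_Be^{\Phi(u,s)}\,dm'_0(u)$. Thus $m'\in\mathcal C$.

**Step 3: $h$ is smooth.** By Proposition 2, $m'=cm$ for some $c>0$. In particular $P'=P$, and
$$\ell=c\,e^{\Phi-w}\,dU$$
on every horizontal line. Since $\ell$ is arclength along the image of that line, $h$ has in the chart $\Theta$ the partial derivative
$$\frac{\partial h}{\partial U}=c\,e^{\Phi-w}\,\xi^u.$$
Here $\xi^u(x)\in E^u(h(x))$ is the unit vector in the direction of increasing $u$, which is continuous by Step 1.

The same argument for $g^{-1}$ gives $Q'=Q$ and
$$\frac{\partial h}{\partial V}=\tilde c\,e^{\Psi-\tilde w}\,\xi^s,$$
with $\tilde c>0$, $\tilde w$ Hölder, and $\xi^s(x)\in E^s(h(x))$ a continuous unit vector.

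The two partial derivatives are continuous and linearly independent. So the homeomorphism $h:X\to N$ is a $C^1$ diffeomorphism. Finally, $\Phi,\Psi,w,\tilde w,\Theta^{-1},E^u,E^s$ are all locally Hölder, so the same formulas show that $Dh$ is Hölder. This completes the proof of Theorem A, and hence of Cawley's theorem. $\square$
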